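# A short proof of the second-pole theorem for Witten zeta functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an irreducible root system of rank $r\ge2$ with $N$ positive roots. Matuzas proved that the first pole of its Witten zeta function below $r/N$ is a simple pole at $(r-1)/(N-1)$, and that the residue is negative and given by a sum of wall integrals. We give a short elementary proof. A single reflection yields a monomial lower bound for the Weyl dimension polynomial. We then sum over the smallest coordinate and integrate over the others. The proof uses neither the classification of root systems nor any earlier result on the continuation of Witten zeta functions.

## 1. Introduction

### Notation

Let $\Phi$ be an irreducible reduced crystallographic root system of rank $r\ge 2$, with $N$ positive roots and Coxeter number $h=2N/r$. Let $\Psi=\Phi^\vee$ have simple roots $\beta_1,\dots,\beta_r$. Write each $\beta\in\Psi^+$ as $\sum_j b_j(\beta)\beta_j$ with $b_j(\beta)\in\mathbb Z_{\ge0}$, and put
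$$
\beta(x)=\sum_{j=1}^r b_j(\beta)x_j,\qquad P(x)=\prod_{\beta\in\Psi^+}\beta(x),\qquad \xi(s)=\sum_{m\in\mathbb N^r}P(m)^{-s},
$$
where $\mathbb N=\{1,2,\dots\}$. Since $P(m)\ge m_1\cdots m_r$, the series converges absolutely for $\operatorname{Re}s>1$. By Weyl's dimension formula [H, §24.3], the Witten zeta function is
$$
\zeta_\Phi(s)=\sum_\lambda(\dim V_\lambda)^{-s}=K^s\,\xi(s),\qquad K=P(1,\dots,1).
$$
The symbol $\zeta$ without a subscript denotes the Riemann zeta function. Put
$$
d=r-1,\qquad q=\frac{d}{N-1},\qquad H=\{s\in\mathbb C:\operatorname{Re}s>d/N\}.
$$
Since $N>r$, we have $d/N<q<r/N<1$.

Given a node $i$, write $x=(t,y)$, where $t=x_i$ and $y\in\mathbb R^d$ lists the other coordinates. Removing the factor $\beta_i(x)=t$ gives
$$
P(x)=t\,Q_i(t,y),
$$
with $Q_i$ homogeneous of degree $N-1$. The $i$-th *wall period* is
$$
\mathcal P_i=\int_\Delta Q_i(0,u)^{-q}\,du,\qquad \Delta=\{u\in(0,\infty)^d:u_1+\dots+u_d=1\}.
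$$
Here $du=du_1\cdots du_{d-1}$, and $\Delta$ is a point of mass one if $d=1$. Finally, let $\xi_i(s)$ be the part of the series $\xi(s)$ in which $m_i=\min_j m_j$.

### The theorem

**Theorem.**

**(a)** *The function $\xi$ continues meromorphically to $H$. It has exactly two poles there, both simple, at*
$$
\frac rN=\frac2h\qquad\text{and}\qquad q=\frac{r-1}{N-1}=\frac{2(r-1)}{rh-2}.
$$

**(b)** *Every $\mathcal P_i$ is finite and positive, and*
$$
\operatorname*{Res}_{s=q}\xi(s)=\frac{\zeta(q)}{N-1}\sum_{i=1}^r\mathcal P_i<0,
\qquad
\operatorname*{Res}_{s=q}\zeta_\Phi(s)=K^q\operatorname*{Res}_{s=q}\xi(s).
$$

**(c)** *Only the $r$ simple walls contribute to the pole at $q$. Precisely, $\xi-\sum_i\xi_i$ is holomorphic on $H$, and $\xi_i$ has residue $\zeta(q)\mathcal P_i/(N-1)$ at $q$.*

*Moreover, let $S$ be a nonempty set of nodes, let $N(S)$ count the roots in $\Psi^+$ whose support meets $S$, and let $\ell\in\mathbb Z_{\ge0}$. Then the "candidate value" $(|S|-\ell)/N(S)$ equals $q$ if and only if $|S|=r-1$ and $\ell=0$.*

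This contains every assertion of the main theorem of Matuzas [M3, Theorem 3.3]. The Stokes relation and the evaluations in types $F_4$ and $D_5$ in that paper are separate results and are not treated here.

### Previous work

Larsen and Lubotzky [LL, Theorem 5.1] proved that the abscissa of convergence is $r/N$, and Häsä and Stasinski [HS] gave another proof. Matuzas [M1] evaluated the residue at $r/N$. The second pole and its residue were known in type $A_2$ (see Romik [R]) and in all types of rank two and three (see Au [A] and the references there).

The theorem in arbitrary rank is due to Matuzas [M3]. The sequels [M4, M5] quote it, and I know of no other proof. The proof in [M3] has three ingredients.

1. It describes all candidate poles, the possible pole orders and the face residues. This is sketched in [M3] and proved in [M2], using an $N$-variable zeta function, a wonderful-model resolution, Mellin–Barnes contour shifts and Poisson summation.
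2. It checks an inequality for parabolic root counts type by type, using the classification.
3. It proves convergence of the wall periods by iterated blow-ups of the simplex.

### What is new

The contribution of this note is a proof that needs none of these three ingredients.

- The case check is replaced by a convexity property of root counts, proved with one reflection (Lemma 1).
- The continuation theory is replaced by the formula
$$
\xi(s)=\zeta(Ns-d)\sum_{i=1}^r\int_{[1,\infty)^d}Q_i(1,y)^{-s}\,dy+(\text{a function holomorphic on }H).
$$
The zeta factor supplies the pole at $r/N$, and the integrals supply the pole at $q$. The value $\zeta(q)$ appears in the residue because $Nq-d=q$.
- Every error term, and the convergence of the wall periods, is controlled by the single majorant $(y_1\cdots y_d)^{-\kappa}$ with $\kappa>1$.

The proof also gives the explicit half-plane $H$. The bound $d/N$ cannot be lowered in general, since type $A_3$ has a pole at $d/N=1/3$ [A].

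Some of the devices are familiar. Estimating $P$ through root counts of subsystems goes back to the work on the abscissa [LL, HS]. Splitting by the smallest coordinate is the idea of Dirichlet's hyperbola method, a variant of which was applied to $\mathfrak{su}(3)$ in [BBF]. A comparison of the sum with an integral gives the leading pole in [M1].

## 2. A monomial lower bound

Let $V$ be the Euclidean space spanned by $\Psi$. For a subspace $U\subseteq V$ put
$$
n(U)=|\Psi^+\cap U|=\tfrac12|\Psi\cap U|,
$$
and let $n_k$ be the maximum of $n(U)$ over subspaces of dimension $k$. Thus $n_0=0$, $n_1=1$ and $n_r=N$.

**Lemma 1.** *For $1\le k\le d$,*
$$
n_{k+1}+n_{k-1}\ge 2n_k+1 \tag{1}
$$
*and*
$$
n_{k+1}\le kN/d. \tag{2}
$$

*Proof.* Choose $U$ of dimension $k$ with $n(U)=n_k$. Some root $\gamma$ lies in neither $U$ nor $U^\perp$. Otherwise $\Psi$, which spans $V$, would split into two nonempty orthogonal parts, contrary to irreducibility.

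Let $\tau$ be the reflection in $\gamma^\perp$. It permutes the roots, so $n(\tau U)=n_k$. Both $U$ and $\tau U$ lie in the $(k+1)$-dimensional space $U+\mathbb R\gamma$, and neither contains $\gamma$. For $u\in U$, we have $\tau u\in U$ exactly when $u\perp\gamma$. Hence $U\cap\tau U=U\cap\gamma^\perp$, which has dimension $k-1$. Counting the roots in $U\cup\tau U$ together with $\pm\gamma$ gives
$$
n_{k+1}\ge n(U)+n(\tau U)-n(U\cap\tau U)+1\ge 2n_k-n_{k-1}+1.
$$
This is (1).

Since $n_1=1$, the case $k=2$ of (1), when it occurs, reads $n_3+0\ge2n_2$. Together with the cases $k\ge3$, this shows that the sequence $0,n_2,n_3,\dots,n_r$ is convex. It runs from $0$ to $N$ in $d$ steps, and a convex sequence lies on or below its chord. This is (2). ∎

Write $\mu(y)=\min(y_1,\dots,y_d)$.

**Lemma 2.** *For every node $i$ and every $y\in(0,\infty)^d$,*
$$
\mu(y)\,Q_i(0,y)\ge (y_1\cdots y_d)^{N/d}.
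$$

*Proof.* Rename the simple roots $\alpha_0,\alpha_1,\dots,\alpha_d$ so that $\alpha_0=\beta_i$ and the coordinates belonging to $\alpha_1,\dots,\alpha_d$ satisfy $y_1\le\dots\le y_d$. Let $e_k$ be the number of positive roots in the span of $\alpha_0,\dots,\alpha_k$. Then $e_0=1$ and $e_d=N$, and (2) gives $e_k\le kN/d$ for $k\ge1$.

For $k\ge1$, exactly $e_k-e_{k-1}$ positive roots have their last nonzero coefficient at $\alpha_k$. Each of them contributes a factor at least $y_k$ to $Q_i(0,y)$. Since $y_k/y_{k+1}\le1$,
$$
\begin{aligned}
y_1Q_i(0,y)&\ge y_1\prod_{k=1}^d y_k^{e_k-e_{k-1}}
=y_d^N\prod_{k=1}^{d-1}\Big(\frac{y_k}{y_{k+1}}\Big)^{e_k}\\
&\ge y_d^N\prod_{k=1}^{d-1}\Big(\frac{y_k}{y_{k+1}}\Big)^{kN/d}
=(y_1\cdots y_d)^{N/d}.\qquad ∎
\end{aligned}
$$

## 3. Proof of the theorem

For functions holomorphic on $\operatorname{Re}s>1$, write $f\equiv g$ if $f-g$ extends holomorphically to $H$. We use the standard criterion: a sum or integral of holomorphic functions is holomorphic on $H$ if, on each compact subset of $H$, it has a summable or integrable majorant independent of $s$.

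So let $s$ range over a compact subset of $H$. Choose $\sigma$ with $d/N<\sigma<1$ and $\operatorname{Re}s\ge\sigma$ on this set. Implied constants may depend on the set, on $\sigma$ and on $\Phi$. Put
$$
Y=[1,\infty)^d,\qquad w(y)=(y_1\cdots y_d)^{-N\sigma/d}.
$$
Since $N\sigma/d>1$, the function $w$ is summable over $\mathbb N^d$ and integrable over $Y$.

Let $t\ge0$ and $y\in Y$. Then $Q_i(t,y)\ge Q_i(0,y)\ge y_1\cdots y_d\ge1$, so Lemma 2 gives
$$
|Q_i(t,y)^{-s}|\le Q_i(0,y)^{-\sigma}\le\mu(y)^{\sigma}w(y). \tag{3}
$$
Every positive root $\beta\ne\beta_i$ involves a node other than $i$. So on the cube $(t,y)+[0,1]^r$ we have $\beta(x)\ge\mu(y)$ for these roots, and also $Q_i(x)\ge Q_i(0,y)$. Now
$$
\frac{\partial}{\partial x_j}Q_i(x)^{-s}=-s\,Q_i(x)^{-s}\sum_{\beta\in\Psi^+\setminus\{\beta_i\}}\frac{b_j(\beta)}{\beta(x)}.
$$
Integrating along a segment and using (3), we obtain
$$
|Q_i(x)^{-s}-Q_i(t,y)^{-s}|\ll\mu(y)^{\sigma-1}w(y)\qquad\text{for }x\in(t,y)+[0,1]^r. \tag{4}
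$$

### Step 1. Split by the smallest coordinate

By definition,
$$
\xi_i(s)=\sum_{y\in\mathbb N^d}\ \sum_{t=1}^{\mu(y)}t^{-s}Q_i(t,y)^{-s}. \tag{5}
$$
The sum $\sum_i\xi_i$ counts each $m\in\mathbb N^r$ once, unless the minimum of $m$ is attained more than once. Such points give the terms with $t=\mu(y)$ in (5). By (3), these terms have modulus at most $w(y)$, which is summable. Hence
$$
\xi\equiv\sum_{i=1}^r\xi_i. \tag{6}
$$

### Step 2. Integrate over the other coordinates

In (5), replace $Q_i(t,y)^{-s}$ by $\int_{y+[0,1)^d}Q_i(t,z)^{-s}\,dz$. By (4), the series of differences is majorized, up to a constant, by
$$
\sum_{y\in\mathbb N^d}\mu(y)^{\sigma-1}w(y)\sum_{t=1}^{\mu(y)}t^{-\sigma}
\le\frac1{1-\sigma}\sum_{y\in\mathbb N^d}w(y)<\infty.
$$
For fixed $t$, the cubes with $\mu(y)\ge t$ tile $[t,\infty)^d=tY$. By homogeneity,
$$
t^{-s}\int_{tY}Q_i(t,z)^{-s}\,dz=t^{d-Ns}F_i(s),
\qquad\text{where}\quad F_i(s)=\int_YQ_i(1,y)^{-s}\,dy.
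$$
This integral converges absolutely for $\operatorname{Re}s>1$. Summing over $t\ge1$ gives
$$
\xi_i(s)\equiv\zeta(Ns-d)\,F_i(s). \tag{7}
$$

### Step 3. Move to the wall

By (4) with $t=0$, we have $|Q_i(1,y)^{-s}-Q_i(0,y)^{-s}|\ll w(y)$ on $Y$. Therefore
$$
E_i(s)=\int_Y\big(Q_i(1,y)^{-s}-Q_i(0,y)^{-s}\big)\,dy
$$
is holomorphic on $H$.

It remains to integrate the homogeneous function $Q_i(0,y)^{-s}$. Put $y=\rho u$ with $u\in\Delta$. Then $dy=\rho^{d-1}\,d\rho\,du$, and $y\in Y$ means $\rho\ge1/\mu(u)$. Let $a\in\{0,1\}$ and suppose $(N-1)\operatorname{Re}s-d+a>0$. Integration in $\rho$ gives
$$
\int_YQ_i(0,y)^{-s}\mu(y)^{-a}\,dy=\frac{W_i(s)}{(N-1)s-d+a}, \tag{8}
$$
where
$$
W_i(s)=\int_\Delta Q_i(0,u)^{-s}\,\mu(u)^{(N-1)s-d}\,du.
$$
For real $s$, (8) is an identity in $[0,\infty]$ by Tonelli's theorem. For complex $s$, it holds by Fubini's theorem whenever $W_i(\operatorname{Re}s)<\infty$.

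First take $a=1$ and $s=\sigma$. This is allowed because
$$
(N-1)\sigma-d+1=(N\sigma-d)+(1-\sigma)>0.
$$
By (3), the left side of (8) is at most $\int_Yw$, so $W_i(\sigma)<\infty$. The integrand of $W_i(s)$ equals $Q_i(0,u/\mu(u))^{-s}\mu(u)^{-d}$, and $u/\mu(u)\in Y$. By (3), its modulus is at most its value at $\sigma$. Hence $W_i$ converges absolutely and is holomorphic on $H$. In particular,
$$
\mathcal P_i=W_i(q)
$$
is finite. It is positive because its integrand is positive.

Now take $a=0$ in (8). It follows that the integral $F_i(s)$ converges absolutely for $\operatorname{Re}s>q$, and that there
$$
F_i(s)=\frac{W_i(s)}{(N-1)(s-q)}+E_i(s). \tag{9}
$$
Thus $F_i$ continues meromorphically to $H$. Its only pole is a simple pole at $q$, with residue $\mathcal P_i/(N-1)$.

### Step 4. Read off the poles

By (6) and (7),
$$
\xi(s)\equiv\zeta(Ns-d)\sum_{i=1}^rF_i(s).
$$
The only pole of $\zeta(Ns-d)$ is a simple pole at $r/N$. Since $r/N>q$, each $F_i(r/N)$ is a convergent positive integral. So $\xi$ has a simple pole at $r/N$.

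By (9), the only other possible pole in $H$ is at $q$, and it is at most simple. Since $Nq-d=q$, equations (6), (7) and (9) give
$$
\operatorname*{Res}_{s=q}\xi_i(s)=\frac{\zeta(q)\,\mathcal P_i}{N-1},
\qquad
\operatorname*{Res}_{s=q}\xi(s)=\frac{\zeta(q)}{N-1}\sum_{i=1}^r\mathcal P_i.
$$
Because $0<q<1$ and
$$
(1-2^{1-q})\zeta(q)=\sum_{t\ge1}(-1)^{t-1}t^{-q}>0,
$$
we have $\zeta(q)<0$. So the residue is strictly negative, and $q$ is a pole. Multiplication by $K^s$ gives the residue of $\zeta_\Phi$. This proves (a), (b) and the first part of (c).

For the last part of (c), let $k=r-|S|$.

- If $k=0$, the candidate value is $(r-\ell)/N$. It differs from $q$ because $(r-1)/N<q<r/N$.
- If $k=1$, it is $(d-\ell)/(N-1)$, which equals $q$ exactly when $\ell=0$.
- If $k\ge2$, then (2) gives $N(S)\ge N-n_k\ge N|S|/d$. So the candidate value is at most $d/N<q$.

This completes the proof. ∎

**Example.** In type $A_2$ we have $Q_i(t,y)=y(t+y)$ for both nodes, and the proof gives
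$$
\xi(s)\equiv2\,\zeta(3s-1)\int_1^\infty\big(y(1+y)\big)^{-s}\,dy.
$$
The residues at $2/3$ and $1/2$ are $\tfrac13B(\tfrac13,\tfrac13)$ and $\zeta(\tfrac12)$, in agreement with [R, A].
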